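\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{Proof}[1][Proof]{\par\noindent\textsc{#1.} }{\hfill$\Box$\par\medskip}
\def\XX{{\mathbb X}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\tn{|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of the Marcinkiewicz--Zygmund inequalities on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Pi_L$ be the space of diffusion polynomials of degree at most $L$ on a compact Riemannian manifold. Filbir and Mhaskar showed that Gaussian heat kernel bounds allow one to discretize the integral of $|P|^p$, $P\in\Pi_L$, with relative error $\eta$ on a mesh of size $c\eta/(pL)$. We give a short proof of this theorem, starting from the heat kernel bounds. It uses one Fourier series, the power series of the exponential function, and H\"older's inequality. The extension to general measures and the characterization of Marcinkiewicz--Zygmund measures follow from the same estimates.
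\end{abstract}

\section{Introduction}
The inequalities of Marcinkiewicz and Zygmund (MZ) compare the $L^p$ norm of a trigonometric polynomial with the $\ell^p$ norm of its values at equidistant nodes \cite[Chapter~X]{zygmund}. On a compact manifold $\XX$, trigonometric polynomials are replaced by the space $\Pi_L$ spanned by the eigenfunctions of frequency at most $L$. The main theorem of Filbir and Mhaskar \cite[Theorem~5.1]{fm} gives, in particular,
\[
(1-\eta)\int_\XX|P|^pd\mu\le\sum_k\mu(Y_k)|P(x_k)|^p\le(1+\eta)\int_\XX|P|^pd\mu,\qquad P\in\Pi_L,
\]
for quasi-uniform nodes $x_k$ lying in cells $Y_k$ of diameter at most $c\eta/(pL)$.

Their proof starts from the localization of a summability kernel and of its gradient, deduced in \cite{fmquad} from the finite speed of wave propagation. Gariboldi and Gigante \cite{gg} supplied a Phragm\'en--Lindel\"of argument needed in that deduction. The cases $p=1,\infty$ are then joined by a vector valued Riesz--Thorin theorem. Coulhon, Kerkyacharian and Petrushev \cite{ckp} obtain a related sampling theorem in Dirichlet spaces from Gaussian bounds at complex times. On the sphere, Filbir, Hielscher, Jahn and Ullrich \cite{fhju} have a more direct proof, based on an explicit de la Vall\'ee Poussin kernel and interpolation.

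The proof given here has two steps. First, $P$ is the image under the heat operator at time $L^{-2}$ of a function $Q$ with $\|Q\|_p\le c\|P\|_p$. Second, the gradient bound at this single time controls the local oscillation of $P$, for all $p$ at once. No wave equation, complex function theory or interpolation is involved. Two hypotheses of \cite{fm}, the lower bound for the heat kernel and the Bessel condition, are not needed.

The ingredients have earlier sources. Expanding a function of an operator in exponentials goes back to Dixmier \cite{dixmier}. It was applied to heat operators by Hulanicki \cite{hulanicki} and Hebisch \cite{hebisch}; see also \cite{cosy}. Here it reduces to a few lines about numerical series, because the powers of a heat operator are again heat operators. Imekraz and Ouhabaz \cite{io} split off a heat operator to prove Bernstein inequalities, and bound the remaining factor using complex times. Kolomoitsev and Tikhonov \cite{kt} derive MZ inequalities on Euclidean domains from local maxima and minima, as we do. Our contribution is the short route through these ideas.

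Sections~\ref{assumesect} and~\ref{meassect} fix the hypotheses and notation, and Section~\ref{mainsect} states the theorems. The whole proof of the main theorem consists of Section~\ref{prepsect} and the first proof in Section~\ref{proofsect}. The appendix deals with an exponent in the hypotheses of \cite{fm} that appears to be misprinted.

\section{Assumptions}\label{assumesect}
Throughout, $\XX$ is a compact connected Riemannian manifold without boundary, with geodesic distance $\rho$, closed balls $B(x,r)$, and a Borel probability measure $\mu$. The functions $\phi_0\equiv1,\phi_1,\ldots$ are of class $C^1$ and orthonormal in $L^2(\mu)$, and $1=\ell_0\le\ell_1\le\cdots$ tends to infinity. As in the proofs in \cite{fm}, functions are real valued. (Outside the appendix, complex values only require inserting conjugates.) Put
\[
\Pi_L=\operatorname{span}\{\phi_k:\ell_k\le L\},\qquad K_t(x,y)=\sum_{k=0}^\infty e^{-\ell_k^2t}\phi_k(x)\phi_k(y).
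\]
Since $\Pi_L=\{0\}$ for $L<1$, we always take $L\ge1$. Let $\alpha,\kappa_1,\kappa_2,\kappa_3>0$.

\medskip\noindent\textbf{Assumption 1:} \emph{For $x\in\XX$ and $r>0$,}
\begin{equation}\label{vol}
\mu(B(x,r))\le\kappa_1r^\alpha.
\end{equation}
\textbf{Assumption 2:} \emph{For $x,y\in\XX$ and $0<t\le1$,}
\begin{equation}\label{gauss}
|K_t(x,y)|\le\kappa_2t^{-\alpha/2}\exp(-\kappa_3\rho(x,y)^2/t).
\end{equation}
\textbf{Assumption 3:} \emph{For $x,y\in\XX$ and $0<t\le1$,}
\begin{equation}\label{grad}
|\nabla_xK_t(x,y)|\le\kappa_2t^{-(\alpha+1)/2}\exp(-\kappa_3\rho(x,y)^2/t).
\end{equation}

The estimate \eqref{grad} is the standard one for the elliptic operators considered in \cite{fm}; see \cite[Section~2]{gg}. In \cite[(3.4)]{fm} it is printed with $t^{-\alpha/2-1}$. We regard this as a misprint, since with that power the Bernstein inequality on which the proof in \cite{fm} rests is false (Section~\ref{examplesect}). The theorems themselves remain true under the printed hypothesis. We prove this separately in Section~\ref{nogradsect}, where two classical results are quoted.

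\medskip\noindent\textbf{Constant convention:} \emph{Fix an integer $S>\alpha$. The letters $c,c_1,\ldots$ stand for positive constants that may change from line to line. Unless more is stated, they depend only on $\XX,\alpha,\kappa_1,\kappa_2,\kappa_3,S$, and in particular not on $p$. We write $a\sim b$ for $c_1a\le b\le c_2a$.}

\medskip
By the Schwarz inequality and \eqref{gauss} on the diagonal,
\begin{equation}\label{abs}
\sum_ke^{-\ell_k^2t}|\phi_k(x)\phi_k(y)|\le\kappa_2t^{-\alpha/2},\qquad 0<t\le1.
\end{equation}
Using this at time $t/2$, we see that the series for $K_t$ converges uniformly and may be integrated termwise.

\section{MZ measures}\label{meassect}
For a finite signed Borel measure $\nu$, let $\|f\|_{\nu;p}$ be the norm in $L^p(|\nu|)$. We abbreviate $\|f\|_{\mu;p}$ to $\|f\|_p$. An MZ inequality compares these two norms on $\Pi_L$, with constants independent of $L$. For $d>0$, set
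\[
\tn\nu\tn_{R,d}=\sup_{x\in\XX}\frac{|\nu|(B(x,d))}{d^\alpha},\qquad
\tn\nu\tn_{D,d}=\sup_{x\in\XX}\frac{d^\alpha}{|\nu|(B(x,d))}.
\]
Following \cite{fm}, we call $\nu$ \emph{$d$--regular} if the first quantity is finite, and \emph{$d$--dominant} if the second is. For $\C\subseteq\XX$, we write $\delta(\C)=\sup_x\rho(x,\C)$ for the mesh norm and $q(\C)$ for the least distance between distinct points of $\C$.

\section{Main theorems}\label{mainsect}
The following four statements correspond, in order, to Theorems~5.1--5.4 of \cite{fm}. All partitions are finite and consist of Borel sets.

\begin{theorem}\label{mztheo}
Let $\kappa\ge1$ and $A\ge2$. There is $c=c(\kappa,A)$ with the following property. Let $\C=\{x_k\}$ be a finite set with $\delta:=\delta(\C)\le\kappa q(\C)$, and let $0<\eta\le1$, $1\le p<\infty$, $P\in\Pi_L$.\\
{\rm (a)} If $L\le c\eta/(p\delta)$, then
\begin{equation}\label{mza}
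\sum_k\mu(B(x_k,\delta))\sup_{y,z\in B(x_k,A\delta)}\bigl||P(z)|^p-|P(y)|^p\bigr|\le\eta\|P\|_p^p.
\end{equation}
{\rm (b)} If $L\le c\eta/(p\delta)$ and $\{Y_k\}$ is a partition of $\XX$ with $x_k\in Y_k\subseteq B(x_k,A\delta)$, then
\begin{equation}\label{mzb}
\Bigl|\|P\|_p^p-\sum_k\mu(Y_k)|P(x_k)|^p\Bigr|\le\eta\|P\|_p^p.
\end{equation}
{\rm (c)} If $L\le c\eta/\delta$, then $(1-\eta)\|P\|_\infty\le\max_k|P(x_k)|\le\|P\|_\infty$.
\end{theorem}

The statement in \cite{fm} says $\eta>0$, but its proof assumes $L\delta\le1$, and some bound on $\eta$ is necessary. Indeed, on the flat two dimensional torus with $p=1$, a product of Fej\'er kernels centered at a node makes the left side of \eqref{mza} at least $c(L\delta)^2\|P\|_1$ for large $L\delta$. Any other fixed bound on $\eta$ only changes $c$.

\begin{theorem}\label{parttheo}
Let $\delta(\supp\nu)<d\le1$. There are a finite set $\C=\{x_k\}\subseteq\supp\nu$ with $q(\C)\ge d$, $\delta(\C)\le2d$, and a partition $\{Y_k\}$ of $\XX$ with $B(x_k,d/4)\subseteq Y_k\subseteq B(x_k,2d)$. In particular, $\mu(Y_k)\sim d^\alpha$ and $|\nu|(Y_k)\ge|\nu|(B(x_k,d/4))>0$.
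\end{theorem}

Part (a) of the next theorem applies to this partition with $r=4d$, and to the partitions in \cite{fm} with $r=162d$.

\begin{theorem}\label{meastheo}
Let $0<\eta\le1$ and $P\in\Pi_L$.\\
{\rm (a)} Let $\{Y_k\}$ be a partition of $\XX$ with $\diam Y_k\le r$ and $|\nu|(Y_k)>0$. If $1\le p<\infty$ and $L\le c\eta/(pr)$, then
\[
\sum_k\Bigl|\int_{Y_k}|P|^pd\mu-\frac{\mu(Y_k)}{|\nu|(Y_k)}\int_{Y_k}|P|^pd|\nu|\Bigr|\le\eta\|P\|_p^p.
\]
{\rm (b)} If $\delta(\supp\nu)<d$ and $L\le c\eta/d$, then $(1-\eta)\|P\|_\infty\le\|P\|_{\nu;\infty}\le\|P\|_\infty$.
\end{theorem}

\begin{theorem}\label{chartheo}
Let $L\ge2$, $1\le p<\infty$ and $N=\tn\nu\tn_{R,1/L}$. Here the constants may depend on $p$.\\
{\rm (a)} We have $\|P\|_{\nu;p}^p\le c_1N\|P\|_p^p$ on $\Pi_L$. Conversely, if $\|P\|_{\nu;p}^p\le A\|P\|_p^p$ on $\Pi_L$, then $N\le c_2A$.\\
{\rm (b)} If $\nu$ is $c_4/L$--dominant, then $\|P\|_p^p\le c_3\tn\nu\tn_{D,c_4/L}\|P\|_{\nu;p}^p$ on $\Pi_L$. Conversely, if $\|P\|_p^p\le A_1\|P\|_{\nu;p}^p$ on $\Pi_L$, then $\nu$ is $d$--dominant for $d=c_5\max(1,NA_1)^{1/(S-\alpha)}/L$, and
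\begin{equation}\label{dom}
|\nu|(B(x,d))\ge c_6A_1^{-1}\min(1,d)^\alpha,\qquad x\in\XX.
\end{equation}
\end{theorem}

For $d\le1$, \eqref{dom} says that $\tn\nu\tn_{D,d}\le cA_1$. This inequality is printed in the opposite direction in \cite{fm}. The proof there gives \eqref{dom} with the smaller factor $L^{-\alpha}$ in place of $\min(1,d)^\alpha$.

\section{Preparatory results}\label{prepsect}
\subsection{Localized kernels}
Let
\[
w_L(x,y)=\frac{L^\alpha}{(1+L\rho(x,y))^S},\qquad Wf(x)=\int_\XX w_L(x,y)|f(y)|\,d\mu(y).
\]

\begin{lemma}\label{taillemma}
Let $\tau$ be a positive measure with $\tau(B(x,u))\le Nu^\alpha$ for all $u\ge1/L$. Then
\[
\int_{\rho(x,y)\ge r}w_L(x,y)\,d\tau(y)\le cN(1+Lr)^{\alpha-S},\qquad r\ge0.
\]
\end{lemma}
\begin{Proof}
Put $u_j=2^j(1+Lr)$, $j\ge0$. The set where $u_j\le1+L\rho(x,y)<2u_j$ lies in $B(x,2u_j/L)$, and so contributes at most $2^\alpha Nu_j^{\alpha-S}$. Sum over $j$.
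\end{Proof}

Take $\tau=\mu$. The case $r=0$, H\"older's inequality and Fubini's theorem give
\begin{equation}\label{schur}
\|Wf\|_p\le c\|f\|_p,\qquad1\le p\le\infty.
\end{equation}
Since $\phi_0\equiv1$ and $|K_{1/L^2}|\le cw_L$, we also have
\[
e^{-1}\le\int_\XX K_{1/L^2}(x,y)\,d\mu(y)\le\kappa_2L^\alpha\mu(B(x,r))+c(1+Lr)^{\alpha-S}.
\]
Choosing $L$ so that $Lr$ is a large constant, we recover the bound of Grigor'yan \cite{grigoryan}:
\begin{equation}\label{ahlfors}
\mu(B(x,r))\sim r^\alpha,\qquad0<r\le1.
\end{equation}

From now on, $\lambda_k=\exp(-\ell_k^2/L^2)$. Thus $\ell_k\le L$ means $\lambda_k\ge1/e$.

\begin{lemma}\label{loclemma}
For $g\in C^\infty[0,1]$, the kernel $\Phi_g(x,y)=\sum_k\lambda_kg(\lambda_k)\phi_k(x)\phi_k(y)$ satisfies $|\Phi_g(x,y)|\le c(g)w_L(x,y)$.
\end{lemma}
\begin{Proof}
Fix $x,y$, and put $R=L\rho(x,y)$ and $a_k=\lambda_k\phi_k(x)\phi_k(y)$. By \eqref{abs}, $\sum|a_k|\le\kappa_2L^\alpha$. With $b=\exp(1/(4\kappa_3))$, we have for $m=0,1,\ldots$
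\[
\Bigl|\sum_ka_k\lambda_k^m\Bigr|=|K_{(m+1)/L^2}(x,y)|\le cL^\alpha e^{-\kappa_3R^2/(m+1)}\le cL^\alpha b^me^{-R}.
\]
The first inequality is \eqref{gauss} if $m+1\le L^2$. Otherwise it follows from the bound on $\sum|a_k|$, since then $R^2/(m+1)\le(\diam\XX)^2$. The second uses $R\le\kappa_3R^2/(m+1)+(m+1)/(4\kappa_3)$.

Multiply by $(in)^m/m!$ and sum over $m$. Together with the bound on $\sum|a_k|$, this gives
\[
\Bigl|\sum_ka_ke^{in\lambda_k}\Bigr|\le cL^\alpha\min(1,e^{b|n|-R}),\qquad n\in\mathbb Z.
\]
Extend $g$ to a smooth $2\pi$--periodic function $\sum_n\hat g(n)e^{in\lambda}$. Its coefficients decrease faster than any power of $|n|$. Splitting the sum at $|n|=R/(2b)$, we obtain
\[
|\Phi_g(x,y)|\le c(g)L^\alpha\Bigl(e^{-R/2}+\sum_{|n|>R/(2b)}|\hat g(n)|\Bigr)\le c(g)L^\alpha(1+R)^{-S}.
\]
\end{Proof}

\subsection{Oscillation of diffusion polynomials}
For $P\in\Pi_L$, let $M_r(x)$ and $m_r(x)$ be the maximum and the minimum of $|P|$ on $B(x,r)$.

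\begin{prop}\label{oscprop}
There is a constant $c_0\ge1$, fixed from now on, such that for all $P\in\Pi_L$ and $r>0$,
\begin{gather}
\int_\XX(M_r^p-m_r^p)\,d\mu\le c_0pLr\|P\|_p^p\qquad\text{if $1\le p<\infty$ and $c_0pLr\le1$},\label{keyp}\\
\sup_xm_r(x)\ge(1-c_0Lr)\|P\|_\infty.\label{keyinf}
\end{gather}
\end{prop}
\begin{Proof}
We may assume $r\le1/L$. For $P=\sum b_k\phi_k$, put $Q=\sum\lambda_k^{-1}b_k\phi_k$. Fix $g\in C^\infty[0,1]$ with $g(\lambda)=\lambda^{-2}$ on $[1/e,1]$. Then
\[
P(x)=\int_\XX K_{1/L^2}(x,y)Q(y)\,d\mu(y),\qquad Q(x)=\int_\XX\Phi_g(x,y)P(y)\,d\mu(y).
\]
By Lemma~\ref{loclemma} and \eqref{schur}, $\|Q\|_p\le c\|P\|_p$.

For $u\in B(x,r)$, \eqref{grad} gives $|\nabla_uK_{1/L^2}(u,y)|\le cLw_L(u,y)\le c2^SLw_L(x,y)$. The mean value theorem along a shortest geodesic from $x$ therefore yields
\[
|P(z)-P(x)|\le cLr\,WQ(x),\qquad z\in B(x,r).
\]
Using \eqref{schur} again, we get
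\begin{equation}\label{osc}
\|M_r-m_r\|_p\le c_1Lr\|P\|_p,\qquad1\le p\le\infty.
\end{equation}
Let $c_0=\max(1,ec_1)$. Since $m_r\le|P|\le M_r$, the case $p=\infty$ gives \eqref{keyinf}. If $c_0pLr\le1$, then \eqref{osc} also gives $\|M_r\|_p\le(1+1/p)\|P\|_p$. Hence, by H\"older's inequality,
\[
\int_\XX(M_r^p-m_r^p)\,d\mu\le p\|M_r\|_p^{p-1}\|M_r-m_r\|_p\le ec_1pLr\|P\|_p^p.
\]
\end{Proof}

\section{Proofs of the results in Section~\ref{mainsect}}\label{proofsect}

\begin{Proof}[Proof of Theorem~\ref{mztheo}]
Suppose that the sets $Y_k$ are disjoint, $Y_k\subseteq Z_k$, and $\diam Z_k\le r\le1/(c_0pL)$. Then $Z_k\subseteq B(x,r)$ for every $x\in Y_k$, so \eqref{keyp} gives
\begin{equation}\label{cells}
\sum_k\mu(Y_k)\sup_{y,z\in Z_k}\bigl||P(z)|^p-|P(y)|^p\bigr|\le c_0pLr\|P\|_p^p.
\end{equation}
Take $Z_k=B(x_k,A\delta)$ and $r=2A\delta$. With the given partition, \eqref{cells} proves (b). With the disjoint balls $Y_k=B(x_k,\delta/(3\kappa))$ it proves (a), because $\mu(B(x_k,\delta))\le c\kappa^\alpha\mu(Y_k)$ by \eqref{ahlfors}. Finally, every ball of radius $\delta$ contains a node, so (c) follows from \eqref{keyinf} with $r=\delta$.
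\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{parttheo}]
Let $\C$ be a maximal subset of $\supp\nu$ with mutual distances at least $d$. It is finite by compactness, and $\delta(\C)\le2d$ by maximality. Let $Y_k$ consist of the points whose nearest node is $x_k$, with ties going to the smallest index. Then $B(x_k,d/4)\subseteq Y_k\subseteq B(x_k,2d)$, and \eqref{vol}, \eqref{ahlfors} give $\mu(Y_k)\sim d^\alpha$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{meastheo}]
Two averages of $|P|^p$ over $Y_k$ differ by at most its oscillation on $Y_k$. So (a) follows from \eqref{cells} with $Z_k=Y_k$. For (b), note that $\|P\|_{\nu;\infty}$ is the maximum of $|P|$ on $\supp\nu$, which meets every ball of radius $d$, and apply \eqref{keyinf}.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{chartheo}]
Let $c_4=1/(2c_0p)$ and $r=c_4/L$. By \eqref{keyp}, both $\|m_r\|_p^p$ and $\|M_r\|_p^p$ lie between $\frac12\|P\|_p^p$ and $\frac32\|P\|_p^p$. Integrating $m_r(x)^p\le|P(z)|^p\le M_r(x)^p$ over $\{\rho(x,z)\le r\}$ against $d\mu(x)\,d|\nu|(z)$, we find
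\begin{align*}
\int m_r(x)^p|\nu|(B(x,r))\,d\mu(x)&\le\int|P(z)|^p\mu(B(z,r))\,d|\nu|(z)\\
&\le\int M_r(x)^p|\nu|(B(x,r))\,d\mu(x).
\end{align*}
The middle term is comparable to $r^\alpha\|P\|_{\nu;p}^p$. This proves the direct statements in (a) and (b).

One test polynomial serves for both converses. Fix a smooth $g$ such that $\lambda g(\lambda)$ equals $0$ on $[0,1/e]$ and $1$ on $[e^{-1/4},1]$. Since $L\ge2$, we have $\int\Phi_g(z,y)\,d\mu(y)=1$. For $x\in\XX$ and $d>0$, put $V=\mu(B(x,d/2))$ and
\[
P(z)=\int_{B(x,d/2)}\Phi_g(z,y)\,d\mu(y).
\]
Then $P\in\Pi_L$. Lemmas~\ref{taillemma} and~\ref{loclemma} and \eqref{schur} show that $|P|\le c$, that $\|P\|_p^p\le cV$, and that $|1-P|\le c(Ld)^{\alpha-S}$ on $B(x,d/4)$. Hence there is a constant $\gamma\ge4$ such that $P\ge1/2$ on $B(x,d/4)$ whenever $Ld\ge\gamma$.

In (a), take $d=\gamma/L$. Then $2^{-p}|\nu|(B(x,1/L))\le A\|P\|_p^p\le cAL^{-\alpha}$, as required.

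In (b), Fubini's theorem gives, for $y\in\XX$ and $u\ge1/L$,
\[
cL^{-\alpha}|\nu|(B(y,u))\le\int_{B(y,2u)}|\nu|(B(z,1/L))\,d\mu(z)\le\kappa_1(2u)^\alpha NL^{-\alpha}.
\]
So Lemma~\ref{taillemma} applies to $|\nu|$, and $\int_{\XX\setminus B(x,d)}|P|\,d|\nu|\le cVN(Ld)^{\alpha-S}$. For the stated $d$, with $c_5\ge\gamma$, we have $A_1N(Ld)^{\alpha-S}\le c_5^{\alpha-S}$. Therefore
\[
V\le c\|P\|_p^p\le cA_1\|P\|_{\nu;p}^p\le c_7A_1|\nu|(B(x,d))+c_7c_5^{\alpha-S}V,
\]
where $c_7$ is independent of $c_5$. For large $c_5$ the last term is at most $V/2$. Since $V\sim\min(1,d)^\alpha$, this proves \eqref{dom}.
\end{Proof}

\appendix
\section{Appendix}
This appendix concerns only the power $t^{-\alpha/2-1}$ printed in \cite[(3.4)]{fm}. We use Aronson's estimates \cite{aronson}, in the form for manifolds due to Saloff-Coste \cite{sc}. Suppose that $\alpha=\dim\XX$, that $\mu$ has density $\sim1$ with respect to Riemannian volume, and that $a$ is a measurable field of quadratic forms with $a(\xi)\sim|\xi|^2$. Then, for $0<t\le1$, the heat kernel $H_t$ of the form $\int a(\nabla f)\,d\mu$ satisfies
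\begin{equation}\label{aronson}
H_t\ge c_1t^{-\alpha/2}e^{-c_2\rho^2/t},\qquad H_t+t|\partial_tH_t|\le c_3t^{-\alpha/2}e^{-c_4\rho^2/t}.
\end{equation}
The constants depend only on $\XX$ and the comparison constants.

\subsection{The printed exponent and the Bernstein inequality}\label{examplesect}
Proposition~6.3 of \cite{fm} asserts that $\|\nabla P\|_\infty\le cL\|P\|_\infty$ on $\Pi_L$, with $c$ independent of the system. We show that the printed hypotheses do not imply this.

Let $\XX$ be the flat torus $[-2,2)^2$ with normalized Lebesgue measure. For small $\epsilon$, choose a smooth $\sigma\ge1$ on $[0,\infty)$ with $|r\sigma'(r)|\le\sigma(r)/4$, equal to $1$ near $0$ and on $[1,\infty)$, and equal to $r^{-1/4}/2$ on $[\epsilon,2\epsilon]$. All constants below are independent of $\epsilon$. The map $\Psi(x)=\sigma(|x|)x$ is a diffeomorphism, and both singular values of $D\Psi$ are comparable to $\sigma(|x|)\le c|x|^{-1/4}$. Thus $\Psi^{-1}$ is Lipschitz, $\Psi$ is H\"older of order $3/4$, and $J=\det D\Psi\le c|x|^{-1/2}$. Define $\LL$ by
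\[
(\LL f)\circ\Psi=-J^{-1}\Delta(f\circ\Psi).
\]
Its form $\int|\nabla(f\circ\Psi)|^2d\mu$ is uniformly elliptic, so \eqref{aronson} holds. Let $\phi_k,\ell_k^2$ be the eigenfunctions and eigenvalues of $1+\LL$. The upper and lower bounds on $K_t=e^{-t}H_t$ required in \cite{fm} follow from \eqref{aronson}, and the Bessel condition follows by integration by parts.

To check the gradient bound, put $u=H_t(\Psi(\cdot),y)$ and $D=B(x,t)$. Then $\diam\Psi(D)\le c\sqrt t$ and $\Delta u=J\,\partial_tH_t(\Psi(\cdot),y)$. Green's representation on the disc $D$ and \eqref{aronson} give
\[
|\nabla u(x)|\le\frac ct\sup_D|u|+c\int_D\frac{|\Delta u(z)|}{|x-z|}\,dz\le ct^{-2}e^{-c_1\rho(\Psi(x),y)^2/t}.
\]
Since $\Psi^{-1}$ is Lipschitz, this is the printed bound with $\alpha=2$.

Suppose that the Bernstein inequality held uniformly in $\epsilon$. By \eqref{abs}, $\|P\|_\infty\le cL\|P\|_2$, so $|\nabla P(0)|\le cL^2\|P\|_2$ on $\Pi_L$. Summing over dyadic blocks of frequencies, we would get for smooth $f$ and every $L\ge1$
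\[
|\nabla f(0)|\le cL^2\|f\|_2+cL^{-2}\|(1+\LL)^2f\|_2.
\]
Take $L=\epsilon^{-3/4}$ and $f(\Psi(x))=\epsilon^{-1}x_1\chi(x/\epsilon)$, where $\chi$ is smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. The support of $f$ has measure at most $cL^{-2}$. Moreover, $\Delta(f\circ\Psi)$ is supported in $\epsilon\le|x|\le2\epsilon$, where $J=c|x|^{-1/2}$, so $|\LL^jf|\le cL^{2j}$ for $j=0,1,2$. The right side is thus at most $cL$, while the left side equals $L^{4/3}$. This is impossible for small $\epsilon$.

\subsection{The theorems under the printed hypothesis}\label{nogradsect}
\begin{theorem}
Proposition~\ref{oscprop} and Theorems~\ref{mztheo}--\ref{chartheo} hold under Assumptions~1 and~2 alone.
\end{theorem}
\begin{Proof}
Assumption~3 was used only in Proposition~\ref{oscprop}, so it suffices to reprove that. Let $H_t=e^tK_t$, and use the same letter for the integral operator. Then $H_t1=1$.

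\emph{Step 1: $H_t$ satisfies \eqref{aronson}.} By \eqref{ahlfors} and differentiation of measures, $\alpha=\dim\XX$ and $\mu$ has density $\sim1$. By \eqref{gauss}, $H_tf\to f$ uniformly for continuous $f$, so $\{\phi_k\}$ is complete. Hence $H_t$ is the semigroup of the closed form $\E(f)=\sum(\ell_k^2-1)\langle f,\phi_k\rangle^2$, and
\[
\E(f)=\lim_{t\to0}\frac1{2t}\iint H_t(x,y)(f(y)-f(x))^2d\mu(y)\,d\mu(x).
\]
Write $v=\exp_x^{-1}y$ for $y$ off the cut locus of $x$. By \eqref{gauss}, the quadratic forms
\[
a_t(\xi)=\frac1{2t}\int H_t(x,y)\langle\xi,v\rangle^2d\mu(y),\qquad\xi\in T_x\XX,
\]
are uniformly bounded. Let $a$ be a weak$^*$ limit in $L^\infty$ along a sequence $t\to0$. For $f\in C^1$ we have $f(y)-f(x)=\langle\nabla f(x),v\rangle+o(|v|)$ uniformly, so $\E(f)=\int a(\nabla f)\,d\mu$. For $f,h\in C^1$ and every $n$,
\[
0\le\E(h\cos nf)+\E(h\sin nf)=\E(h)+n^2\int h^2a(\nabla f)\,d\mu,
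\]
so $a(\nabla f)\ge0$ almost everywhere. Thus $\E(\theta\circ f)\le\E(f)$ for smooth $\theta$ with $|\theta'|\le1$ and $f$ in the core $C^1$. By the Beurling--Deny criterion \cite[Theorems~1.4.1 and~3.1.1]{fot}, this property implies $H_t\ge0$.

For a unit vector $\xi$, \eqref{gauss} shows that the probability measure $H_t(x,y)\,d\mu(y)$ gives mass at most $c\beta$ to the slab $|\langle\xi,v\rangle|\le\beta\sqrt t$. Taking $c\beta=1/2$ gives $a_t(\xi)\ge\beta^2/4$. So $a(\xi)\sim|\xi|^2$, and \eqref{aronson} applies.

\emph{Step 2: a substitute for the gradient bound.} Put $\epsilon=Lr$. We may assume that $\epsilon$, and for \eqref{keyp} also $p\epsilon$, is less than a small constant. By \eqref{aronson}, if $s=\gamma r^2$ with a large constant $\gamma$, then $H_{r^2}(z,y)\le cH_s(x,y)$ for $z\in B(x,r)$. We may also assume $s\le T:=1/(2L^2)$. Write $P=H_{r^2}Q$ with $Q\in\Pi_L$. For convex $\psi\ge0$, Jensen's inequality gives
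\begin{equation}\label{jensen}
\psi(P(z))\le cH_s(\psi\circ Q)(x),\qquad z\in B(x,r).
\end{equation}

Let $G=WQ$ and $\LL\phi_k=(\ell_k^2-1)\phi_k$. Lemma~\ref{loclemma}, with $\lambda g(\lambda)$ equal to $1$ or $\log\lambda$ on $[1/e,1]$, gives $|Q|\le cG$ and $|\LL Q|\le cL^2G$. Since $G(y)\le(1+L\rho(x,y))^SG(x)$ and $Q-H_tQ=\int_0^tH_u\LL Q\,du$, we obtain
\begin{equation}\label{smalltime}
H_t(Q^2)\le cG^2,\qquad|Q-H_tQ|\le ctL^2G,\qquad0<t\le L^{-2}.
\end{equation}
In particular $\|Q-P\|_p\le c\epsilon^2\|Q\|_p$, and hence $\|Q\|_p^p\le c\|P\|_p^p$ for finite $p$.

\emph{Step 3: the estimates.} For \eqref{keyinf}, change sign if necessary and choose $x$ with $Q(x)=\|Q\|_\infty\ge\|P\|_\infty$. With $\psi(u)=|Q(x)-u|$, \eqref{jensen} and \eqref{smalltime} give $|Q(x)-P(z)|\le c(Q-H_sQ)(x)\le c\epsilon^2Q(x)$ on $B(x,r)$, which suffices.

Let $2\le p<\infty$. For each $x$, put $b=Q(x)$ and
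\[
\psi(u)=|u|^p-|b|^p-p|b|^{p-2}b(u-b),\qquad D_p(x)=H_s(\psi\circ Q)(x).
\]
Since $H_s$ preserves integrals, \eqref{smalltime} gives
\[
\int D_p\,d\mu=p\int|Q|^{p-2}Q\,(Q-H_sQ)\,d\mu\le cp\epsilon^2\|Q\|_p^p.
\]
Convexity of $|u|^{p/2}$ implies $\psi(u)\ge(|u|^{p/2}-|b|^{p/2})^2$. So \eqref{jensen} yields $M_r^p-m_r^p\le c(|Q|^{p/2}D_p^{1/2}+D_p)$. The integral of the right side is at most $c(\sqrt p\,\epsilon+p\epsilon^2)\|Q\|_p^p$, which proves \eqref{keyp}.

Let $1\le p<2$. By \eqref{jensen} and \eqref{smalltime},
\[
(M_r-m_r)^2\le cD_2,\qquad D_2\le H_s(Q^2)-Q^2+c\epsilon^2G^2.
\]
Apply $\bar H=T^{-1}\int_0^TH_t\,dt$. The time integral telescopes, and \eqref{smalltime} gives
\[
\bar HD_2\le\frac1T\int_T^{T+s}H_t(Q^2)\,dt+c\epsilon^2G^2\le c\epsilon^2G^2.
\]
By concavity,
\[
\int D_2^{p/2}d\mu=\int\bar H(D_2^{p/2})\,d\mu\le\int(\bar HD_2)^{p/2}d\mu\le c\epsilon^p\|P\|_p^p.
\]
This is \eqref{osc}, from which \eqref{keyp} follows as before.
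\end{Proof}

\end{document}
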